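\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\nbc}{nbc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MV}{MV}

\title{\bf The ML Degrees of Multiway Independence Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
The maximum likelihood degree of a scaled Segre variety
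$\PP^{n_1}\times\cdots\times\PP^{n_k}$ is at most a multinomial coefficient.
We prove that every positive integer up to that bound occurs, provided one of the
$n_i$ exceeds a fixed power of $k$. For tensors of any given order, this solves the
realizability problem in all but finitely many formats. The scalings can be chosen to be
positive integers. Our main tool writes the ML degree of a tensor with a flag of relations among its slices
as a sum of matroid invariants, one for each alcove in a product of simplices.
\end{abstract}

\section{Introduction}

The {\em independence model} for $k \geq 2$ discrete random variables is the Segre variety
$\PP^{n_1}\times\cdots\times\PP^{n_k}$. We call $(n_1,\ldots,n_k)$ its {\em format}.
Its dimension and its degree are
\[ N \,=\, n_1+\cdots+n_k \qquad {\rm and} \qquad V \,=\, \frac{N!}{n_1!\, n_2! \cdots n_k!}. \]
A {\em scaling} of the model is a tensor $w$ with nonzero entries, or equivalently a multilinear form
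\begin{equation} \label{eq:f}
f_w \,\,=\,\, \sum_{i_1=0}^{n_1} \cdots \sum_{i_k=0}^{n_k} w_{i_1 \cdots i_k}\, t^{(1)}_{i_1} \cdots\, t^{(k)}_{i_k}.
\end{equation}
The terms in (\ref{eq:f}), divided by their sum, are the probabilities of the scaled model.
The {\em ML degree} $\mld(w)$ counts the complex critical points of the likelihood
function for generic data. By a theorem of Huh \cite{Huh}, this number is a signed Euler characteristic:
\begin{equation} \label{eq:huh}
\mld(w) \,\,=\,\, (-1)^N \chi \bigl( (\CC^*)^N \backslash \{f_w = 0\} \bigr).
\end{equation}

Am\'endola {\em et al.}~\cite{ABB} showed that $\mld(w) \leq V$, with equality precisely off the
principal $A$-determinant. The level sets of $\mld$ form an Euler stratification of the space of tensors, in the sense of
Telen and Wiesmann \cite{TW}. The {\em realizability problem} asks which of these strata are non-empty. We say
that a format is {\em complete} if each of the numbers $1,2,\ldots,V$ is the ML degree
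of a scaling whose entries are positive integers.

Clarke, Ho\c{s}ten, Kushnerchuk and Oldekop \cite{CHKO} took up this problem for matrices.
They identified $\mld(w)$ with the beta invariant of a matroid, and they realized all values when
$k=2$ and $n_1 \leq 3$. Ho\c{s}ten, Kurylenko, Neuhaus and Rieke \cite{HKNR} realized all values
for the formats $(1,1,n)$. In these families $V$ is a polynomial in $N$. For balanced formats of a fixed order,
$V$ is exponential in $N$, while the tensor has only polynomially many entries.
Our main result shows that there are still no gaps.

\begin{theorem} \label{thm:main}
There is an absolute constant $C$ such that every format $(n_1,\ldots,n_k)$ of positive integers with
$\max(n_1,\ldots,n_k) \geq k^C$ is complete. In particular, for each $k$, all but finitely many
$k$-way independence models attain every ML degree from $1$ to $V$.
\end{theorem}

No condition is imposed on the sizes of the other factors. The theorem does not cover formats in which all $n_i$ are below $k^C$,
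such as binary tensors.

For $k \geq 3$, the slices of $w$ define an arrangement of nonlinear hypersurfaces, so the
matroid formula in \cite{CHKO} is not available. We single out a family of tensors for which the ML degree is
a sum of ML degrees of matrices. Here is a first instance.

\begin{example}[$2 \times 3 \times 4$ tensors] \label{ex:234}
The format $(1,2,3)$ has $N=6$ and $V=60$. A tensor consists of four slices $g_0,g_1,g_2,g_3$.
Each is a linear combination of the monomials $1,y_1,y_2,y_3,y_1y_2,y_1y_3$ on $\PP^1 \times \PP^2$.
Let $w$ be generic subject to the condition that $g_1-g_2$ lies in the ideal $\langle y_1,\ldots,y_u\rangle$.
For $u=0,1,2,3$, the ML degrees are
\[ 30 = 10+10+10, \quad 55 = 16+19+20, \quad 59 = 19+20+20, \quad 60 = 20+20+20. \]
Every summand is the ML degree of a $4 \times 4$ matrix. The three summands
correspond to the three tetrahedra in a triangulation of the triangular prism.
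\end{example}

The article is organized as follows. Section \ref{sec2} introduces flags of relations among slices, and it
computes their ML degrees for matrices by counting sets without broken circuits. Section \ref{sec3} treats tensors
of any order. Its main result, Theorem \ref{thm:alcove}, is the sum formula behind Example \ref{ex:234}.
The proof combines Khovanskii's formula \cite{Kho} with the alcove triangulations of Stanley \cite{Sta} and
Lam and Postnikov \cite{LP}. In Section \ref{sec4} we design three ways of degenerating a tensor, and we
estimate how many critical points each of them destroys. In Section \ref{sec5} we apply these
degenerations greedily, from coarse to fine, to prove Theorem~\ref{thm:main}.

\section{Slices and Flags}
\label{sec2}

We distinguish the last factor. Set $n = n_k$, $\,Y = \PP^{n_1} \times \cdots \times \PP^{n_{k-1}}$ and
$d = \dim Y = N-n$. Let $y_1,\ldots,y_d$ be the standard affine coordinates on $Y$, listed factor by factor.
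This splits $\{1,\ldots,d\}$ into consecutive {\em groups} of sizes $n_1,\ldots,n_{k-1}$.
Let $\cL$ be the space of polynomials that have degree at most one in each group of variables. Then
$f_w = t_0 g_0 + \cdots + t_n g_n$, where $g_0,\ldots,g_n \in \cL$ are the {\em slices} of $w$.

\begin{lemma} \label{lem:slices}
We have $\,\mld(w) = (-1)^d \chi \bigl( (\CC^*)^d \backslash \{ g_0 g_1 \cdots g_n = 0 \} \bigr)$.
\end{lemma}

\begin{proof}
Project the variety in (\ref{eq:huh}) to $(\CC^*)^d$. If no $g_j$ vanishes at $y$, then the fiber over $y$ is the
complement of $n+2$ general hyperplanes in $\PP^n$. This has Euler characteristic $(-1)^n$.
If $g_j(y)=0$, then the fiber is empty, or $\CC^*$ acts freely on it by scaling $t_j$. Its Euler characteristic is then zero.
\end{proof}

Repeating a slice does not change the right hand side in Lemma \ref{lem:slices}. Since any factor can be distinguished,
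we obtain the following fact. Formats may contain zeros here.

\begin{corollary} \label{cor:monotone}
An ML degree that is attained by a positive integer scaling in some format is also attained by one in every coordinatewise larger format.
\end{corollary}

\begin{example}[$d=1$] \label{ex:line}
For $Y = \PP^1$, the ML degree is the number of distinct roots of the $n+1$ linear polynomials $g_j$.
Hence the format $(1,n)$ is complete.
\end{example}

For $0 \leq u \leq d$, let $\cL_u = \cL \cap \langle y_1,\ldots,y_u \rangle$. Thus $\cL_0 = 0$. We also set $\cL_{d+1} = \cL$.

\begin{definition} \label{def:flag}
A {\em flag} $K$ is a chain of subspaces $K_0 \subseteq \cdots \subseteq K_d \subseteq K_{d+1} = \QQ^{n+1}$
such that $K_d$ contains no unit vector and $c_0 = 0$ for all $c = (c_0,\ldots,c_n) \in K_d$.
The {\em depth} of a vector $c$ is the least $u$ with $c \in K_u$. The flag defines the linear space of tensors
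\[ \cT(K) \,=\, \bigl\{\, (g_0,\ldots,g_n) \in \cL^{n+1} \,:\, c_0 g_0 + \cdots + c_n g_n \in \cL_u
\,\hbox{ for all $u$ and all } c \in K_u \bigr\}. \]
We write $\mld(Y,K)$ for the ML degree of a generic tensor in $\cT(K)$.
\end{definition}

\begin{lemma} \label{lem:positive}
A generic tensor in $\cT(K)$ has nonzero entries, and $\mld(Y,K)$ is attained by a positive integer scaling.
\end{lemma}

\begin{proof}
Since $K_d$ contains no unit vector, some rational vector with nonzero coordinates is orthogonal to $K_d$.
After rescaling the slices, which preserves ML degrees, this vector is $(1,\ldots,1)$. Then $\cT(K)$ contains
the all-ones tensor. Hence the positive rational tensors are Zariski dense in $\cT(K)$.
Pick one that has the generic ML degree, and clear denominators.
\end{proof}

In the rest of this section we assume $Y = \PP^d$. Consider a set of $N$ symbols
$E = \{y_1,\ldots,y_d,g_1,\ldots,g_n\}$, with any fixed total order. For a generic tensor in $\cT(K)$, each $c \in K_d$ yields a
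linear relation $\sum_j c_j g_j - \sum_i \gamma_i y_i = 0$. The coefficient vectors of these relations span a subspace of $\CC^E$.
Let $M(K)$ be the matroid on $E$ whose circuits are the minimal supports of nonzero vectors in that subspace.
It has no loops. A {\em broken circuit} is a circuit with its least element removed. For a matroid $M$ on $E$, we set
\[ \nbc(M) \,\,=\,\, \# \bigl\{\, X \subseteq E \,:\, |X| = d \,\hbox{ and $X$ contains no broken circuit of $M$} \bigr\}. \]
The next result is the beta invariant formula of \cite{CHKO}, in the form we need.

\begin{proposition} \label{prop:nbc}
Every flag $K$ satisfies $\,\mld(\PP^d,K) = \nbc(M(K))$.
\end{proposition}

\begin{proof}
Homogenize with a variable $y_0$. The linear forms indexed by $E$ are generic subject to the relations above.
Hence a subset $J \subseteq E$ spans a space of dimension $\min({\rm rank}(J),d+1)$, where the rank is taken in $M(K)$.
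The two remaining forms $y_0$ and $g_0$ are in general position with respect to these.
Indeed, $g_0$ is unconstrained, and $\cT(K)$ is preserved when $y_0$ is replaced by a general linear form.

The complement of two general hyperplanes in $\PP^s$ has Euler characteristic $1$ if $s=0$, and $0$ otherwise.
By inclusion-exclusion, the Euler characteristic in Lemma \ref{lem:slices} is the sum of $(-1)^{|J|}$ over all
$J \subseteq E$ of rank $d$. This sum equals $(-1)^d \nbc(M(K))$, by Whitney's broken circuit theorem \cite{Bjo}.
\end{proof}

\section{Summing over Alcoves}
\label{sec3}

We return to an arbitrary product $Y$. The Newton polytope $P \subset \RR^d$ of $\cL$ is a product of simplices.
We use the coordinates $s_u = x_1 + \cdots + x_u$, with $s_0 = 0$. Then $P$ is defined by
$s_0 \leq s_1 \leq \cdots \leq s_d$ and by $s_j - s_i \leq 1$ for each group $\{i+1,\ldots,j\}$.
The hyperplanes $s_j - s_i \in \ZZ$ cut $P$ into open unimodular simplices, called {\em alcoves} \cite{LP, Sta}.
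Their number is $\deg Y$. Sorting the fractional parts of $s_1,\ldots,s_d$ defines a volume-preserving affine map from
each alcove onto the simplex $\{0 < z_1 < \cdots < z_d < 1\}$.

Fix an alcove $\sigma$ and $u \in \{1,\ldots,d\}$. If $s_u < 1$ on $\sigma$, then $s_u = z_j$ for a unique index $j$, and
we set $\sigma(u) = j$. Otherwise we set $\sigma(u) = d+1$. We also put $\sigma(0)=0$ and $\sigma(d+1) = d+1$.
The function $u \mapsto \sigma(u)$ is weakly increasing, and $\sigma(u) \geq u$.

Given a flag $K$, let $K^\sigma$ be the flag in which the vectors of depth $u$ are given the new depth $\sigma(u)$.
In symbols, $K^\sigma_j = K_u$, where $u$ is maximal with $\sigma(u) \leq j$.

\begin{theorem} \label{thm:alcove}
For every flag $K$, the ML degree is a sum over the alcoves of $P$:
\[ \mld(Y,K) \,\,=\,\, \sum_\sigma \mld(\PP^d,K^\sigma) \,\,=\,\, \sum_\sigma \nbc(M(K^\sigma)). \]
\end{theorem}

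Let $P_u$ be the Newton polytope of $\cL_u$, for $1 \leq u \leq d+1$. In the case $Y = \PP^d$ we denote it by $\Delta_u$.
Mixed volumes are normalized so that $\MV(P,\ldots,P) = d!\vol(P)$.

\begin{lemma} \label{lem:mixed}
For all $u_1,\ldots,u_d \in \{1,\ldots,d+1\}$, we have
\[ \MV(P_{u_1},\ldots,P_{u_d}) \,\,=\,\, \sum_\sigma \MV(\Delta_{\sigma(u_1)},\ldots,\Delta_{\sigma(u_d)}). \]
\end{lemma}

\begin{proof}
Let $\theta_1,\ldots,\theta_{d+1} \geq 0$ have sum $1$, and write $\Theta_u = \theta_1+\cdots+\theta_u$. We claim that
\begin{equation} \label{eq:minkowski}
\theta_1 P_1 + \cdots + \theta_{d+1} P_{d+1} \,\,=\,\, \{\, x \in P \,:\, s_u \geq \Theta_u \,\hbox{ for } u=1,\ldots,d \,\}.
\end{equation}
The inclusion $\subseteq$ holds because $s_u \geq 1$ on $P_1,\ldots,P_u$. For the converse, take $x$ in the right hand side.
We round it as in systematic sampling. For $\tau \in (0,1]$, let $x^\tau_i = 1$ if $\tau + \ZZ$ meets the interval $(s_{i-1},s_i]$, and let
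$x^\tau_i = 0$ otherwise. The intervals in one group are consecutive and have total length at most one, so $x^\tau$ is a vertex of $P$.
We have $x = \int_0^1 x^\tau {\rm d}\tau$. If $\Theta_{u-1} < \tau \leq \Theta_u$ and $u \leq d$, then $\tau \leq s_u$, and hence $x^\tau \in P_u$.
This proves (\ref{eq:minkowski}).

The intersection of (\ref{eq:minkowski}) with an alcove $\sigma$ is given by the inequalities $z_{\sigma(u)} \geq \Theta_u$, where $z_{d+1}=1$.
By (\ref{eq:minkowski}) for $\PP^d$, the same inequalities on the simplex $\{0 \leq z_1 \leq \cdots \leq z_d \leq 1\}$ define
$\sum_u \theta_u \Delta_{\sigma(u)}$. Therefore
$\vol(\sum_u \theta_u P_u) = \sum_\sigma \vol(\sum_u \theta_u \Delta_{\sigma(u)})$.
Both sides are homogeneous polynomials in $\theta$, and we compare their coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alcove}]
For $J \subseteq \{0,\ldots,n\}$, let $Z_J \subseteq (\CC^*)^d$ be the common zero set of the slices indexed by $J$. Lemma \ref{lem:slices} gives
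$\mld(Y,K) = \sum_J (-1)^{d+|J|} \chi(Z_J)$. Choose a basis of $\QQ^J$ that is adapted to the subspaces $K_u \cap \QQ^J$.
It extends to a basis of $\QQ^{n+1}$ adapted to $K$. The basis vectors of depth $0$ give the zero polynomial.
The others, of depths $u_1,\ldots,u_r$, give independent generic elements of $\cL_{u_1},\ldots,\cL_{u_r}$, and these cut out $Z_J$.
Khovanskii's formula \cite{Kho} for generic complete intersections in the torus states that
\[ \chi(Z_J) \,\,=\,\, (-1)^{d-r} \sum_{\alpha} \MV\bigl(P_{u_1}[\alpha_1],\ldots,P_{u_r}[\alpha_r]\bigr). \]
Here $\alpha$ runs over all $r$-tuples of positive integers with sum $d$, and $[\alpha_i]$ indicates repetition.
The same basis is adapted to $K^\sigma$, with depths $\sigma(u_i)$. By Lemma \ref{lem:mixed}, $\chi(Z_J)$ is the sum over $\sigma$
of the corresponding numbers for $(\PP^d,K^\sigma)$. This proves the first equation. The second one is Proposition \ref{prop:nbc}.
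\end{proof}

\begin{example}[Prism] \label{ex:prism}
For $Y = \PP^1 \times \PP^2$, the polytope $P$ is $\{0 \leq s_1 \leq 1,\ s_1 \leq s_2 \leq s_3 \leq s_1+1\}$.
Its three alcoves are given by $s_3<1$, by $s_2 < 1 < s_3$, and by $1 < s_2$. The vectors
$(\sigma(1),\sigma(2),\sigma(3))$ are $(1,2,3)$, $(2,3,4)$ and $(3,4,4)$. Take $u=1$ in Example \ref{ex:234}.
Each of the three matroids has a single circuit. The broken circuits have sizes $2,3,4$, and they lie in $4,1,0$ of the $20$ triples in $E$.
This explains the sum $16+19+20$.
\end{example}

We shall need to know how the values $\sigma(u)$ are distributed. For $0 \leq u \leq j \leq d$, let $A(u,j)$ be the number of alcoves
with $\sigma(u) \leq j$. Let $v_u$ be the normalized volume of the face $\{x_1 = \cdots = x_u = 0\}$ of $P$.
These are multinomial coefficients, with $v_0 = \deg Y$ and $v_u \leq d\, v_{u+1}$. Moreover, $v_u = 1$ whenever $d-u \leq n_{k-1}$.

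\begin{lemma} \label{lem:A}
We have $A(u,u) = v_u$. For $0 \leq u \leq j < d$, the following inequalities hold:
\[ (j+1-u)\, A(u,j+1) \,\leq\, (j+1)\, A(u,j) \qquad {\rm and} \qquad A(u,j) \,\leq\, d \cdot A(u+1,j+1). \]
\end{lemma}

\begin{proof}
Let $u \geq 1$. Suppose the group of $u$ has $r$ indices that are at most $u$, and $q$ indices that are larger. For $0 \leq \theta \leq 1$,
we compute $d! \vol\{x \in P : s_u \leq \theta\}$ in two ways:
\begin{equation} \label{eq:twoways}
\sum_{j=u}^d A(u,j) \binom{d}{j} \theta^j (1-\theta)^{d-j} \,\,=\,\, v_u \binom{d}{u} \theta^u \cdot \mathbb{E}\,(1-\theta \xi)^q .
\end{equation}
On the left we sum over alcoves, viewing $z$ as the order statistics of $d$ uniform points in $[0,1]$.
On the right we first integrate over $x_{u+1},\ldots,x_d$. The random variable $\xi$ is the sum of the last $r$ coordinates of a uniform point in the standard simplex in $\RR^u$.
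It has a beta distribution, and $\mathbb{E}(1-\xi)^h = \prod_{t=1}^h \frac{u-r+t}{u+t}$.
Now write $(1-\theta\xi)^q$ as $\bigl((1-\theta) + \theta(1-\xi)\bigr)^q \bigl((1-\theta)+\theta\bigr)^{d-u-q}$.
Comparing coefficients in (\ref{eq:twoways}), we obtain
\begin{equation} \label{eq:A}
A(u,u+i) \,=\, v_u \binom{u+i}{u}\, p(u,i), \qquad {\rm where} \quad p(u,i) \,=\, \mathbb{E} \prod_{t=1}^H \frac{u-r+t}{u+t}.
\end{equation}
Here $H$ counts the elements of a uniformly random $i$-subset of $\{u+1,\ldots,d\}$ that lie in the group of $u$.
Formula (\ref{eq:A}) also holds for $u=0$ if we set $p(0,i)=1$.

Since $p(u,0)=1$ and $p(u,i)$ is weakly decreasing in $i$, we get the equation and the first inequality.
The second inequality follows from $v_u \leq d\,v_{u+1}$ once we show
\[ p(u+1,i) \,\geq\, \frac{u+1}{u+1+i}\; p(u,i). \]
If $u+1$ starts a group, then $p(u,i)=1$, and the product for $u+1$ telescopes to $\frac{u+1}{u+1+H}$.
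Otherwise, passing from $u$ to $u+1$ preserves $u-r$, so it multiplies the product by $\frac{u+1}{u+1+H}$.
It also makes $H$ stochastically smaller, which can only increase the expectation. In both cases we conclude by using $H \leq i$.
\end{proof}

\section{Adding One Circuit}
\label{sec4}

The number of $d$-subsets of $E$ that contain a given $j$-set is $D(j) = \binom{N-j}{d-j}$. This is zero for $j > d$, and it satisfies
$D(j+1) \leq \frac{d}{N} D(j)$. Note that $V = v_0 D(0)$. By Theorem \ref{thm:alcove}, a single relation of depth $u$ among $\ell+1$ slices
lowers the ML degree by
\[ W(\ell,u) \,\,=\,\, \sum_\sigma D(\ell+\sigma(u)). \]
These numbers will be the place values in a greedy expansion of the desired drop.

\begin{lemma} \label{lem:W}
Let $\ell \geq 1$, $u \geq 0$ and $m = d-\ell-u$. If $m=0$ then $W(\ell,u) = v_u$. If $m \geq 1$ then
\[ \frac{m}{N}\, W(\ell,u) \,\leq\, W(\ell+1,u) \,\leq\, \frac{d}{N}\, W(\ell,u) \qquad {\rm and} \qquad W(\ell+1,u) \,\leq\, d \cdot W(\ell,u+1). \]
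\end{lemma}

\begin{proof}
Set $a_i = A(u,u+i)$ and $b_i = \binom{n-1+i}{i}$. Since $D(j) = b_0 + \cdots + b_{d-j}$, we have
$W(\ell,u) = \sum_{i=0}^m a_i b_{m-i}$. The case $m=0$ and the last inequality now follow from Lemma \ref{lem:A}.
The middle inequality is inherited from $D$. For the first one, use $i a_i \leq (u+i) a_{i-1}$ and $i b_i = (n-1+i) b_{i-1}$:
\[ m\, W(\ell,u) \,=\, \sum_{i=0}^m \bigl(i + (m-i)\bigr) a_i b_{m-i} \,\leq\, (u+n+m) \sum_{i=0}^{m-1} a_i b_{m-1-i} \,\leq\, N\, W(\ell+1,u). \qedhere \]
\end{proof}

From now on we assume $n_1 \leq \cdots \leq n_k$ and $d \geq 1$. Then $n \geq N/k$, and $d/N$ is at most $\rho = 1-1/k$.
We also assume $N \geq \max(N_0,k^{1000})$, where $N_0$ is a sufficiently large absolute constant. We fix the parameters
\begin{equation} \label{eq:param}
\kappa \,=\, \lceil k \log^2 \! N \rceil \qquad {\rm and} \qquad c \,=\, \kappa^8 .
\end{equation}
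Since $\rho \geq 1/2$ and $\rho^\kappa \leq \exp(-\log^2 \! N)$, our assumptions ensure that
\begin{equation} \label{eq:error}
\sum_{j \geq 1} \bigl( N^4 \rho^{\,\kappa/2-2} \bigr)^j \,\,\leq\,\, \frac{1}{2k}.
\end{equation}

Our flags are assembled from {\em pieces}. A piece is a subspace of $\QQ^{n+1}$ together with a depth, and $K_u$ is the sum of all pieces of depth at most $u$.
A slice among $g_1,\ldots,g_n$ is {\em new} if it has not been used or set aside before. There are three kinds of pieces.
Each is generic subject to its description.

\begin{itemize}
\item A {\em block} of type $(h,\ell)$, where $2 \leq \ell \leq h$, has depth $0$. It is a subspace of dimension $h+1-\ell$ supported on $h+1$ new slices.
\item A {\em tie} of depth $u$, where $1 \leq u < d$, is spanned by one vector whose support consists of $d-u+1$ new slices.
\item A {\em pencil} of depth $u$ is the row space of a matrix with two rows. Its support consists of $\kappa$ new slices, called {\em private},
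and a {\em core} of $c+1$ slices. The core is set aside once, and it is shared by all pencils. A pencil comes with a list of disjoint subsets of the core, called {\em classes}.
Two nonzero columns of its matrix are proportional if and only if they lie in a common class.
\end{itemize}

Each piece projects injectively onto the coordinates that no other piece uses, and its nonzero vectors have at least two nonzero entries there.
Hence the sum of the pieces is direct, and $K$ is a flag in the sense of Definition \ref{def:flag}.

We next describe the matroid $M(K^\sigma)$. A piece of depth $u$ disappears if $\sigma(u) = d+1$. Otherwise its matrix is
extended by generic columns indexed by $y_1,\ldots,y_{\sigma(u)}$. A block of type $(h,\ell)$ gives a direct summand of $M(K^\sigma)$, which is uniform of rank $\ell$.
To the other surviving pieces we attach weighted subsets of $E$, called {\em cells}. Let $S \subseteq E$ be the extended support of the piece.
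A tie has the single cell $S$, of weight $1$. A pencil has the cell $S$, of weight $2$, and a cell $S \backslash T$, of weight $1$, for each class $T$.
A {\em witness} of order $j \geq 1$ is a choice of one cell from each of $j$ distinct pieces.

\begin{lemma} \label{lem:witness}
A set $I \subseteq E$ that meets no block is dependent in $M(K^\sigma)$ if and only if there is a witness whose union $F$ and total weight $\nu$ satisfy $|F \backslash I| < \nu$.
\end{lemma}

\begin{proof}
Let $G_1,G_2,\ldots \subseteq \CC^E$ be the extended ties and pencils, and stack their matrices. The columns of each matrix carry independent generic scalings.
Hence the column matroid of the stack is the union of the individual column matroids \cite{PW}.
By the matroid union theorem \cite{Oxl}, a column set $Q$ has rank $\min_{Q' \subseteq Q} \bigl( |Q \backslash Q'| + \sum_i {\rm rank}_i(Q') \bigr)$.
The set $I$ is dependent if and only if the columns in $E \backslash I$ fail to have full rank. Writing $Z = E \backslash Q'$, this means that
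\begin{equation} \label{eq:union}
|Z \backslash I| \,<\, \sum_i \dim (G_i \cap \CC^Z) \qquad \hbox{for some } Z \supseteq I.
\end{equation}
A witness as in the lemma yields (\ref{eq:union}) with $Z = I \cup F$. Conversely, let $Z$ be maximal with (\ref{eq:union}).
Then $Z$ cannot miss exactly one element in the support of a pencil, because adding that element would raise the left side by one and the right side by at least one.
Hence each nonzero summand in (\ref{eq:union}) is the weight of a cell contained in $Z$. These cells form the required witness.
\end{proof}

A {\em move} changes the list of pieces, and its {\em loss} is the resulting decrease in $\mld(Y,K)$.
We bound losses from below by the following observation. Let $X$ be a uniformly random $d$-subset of $E$. Call $X$ {\em safe} if it contains no broken circuit of a block.

\begin{lemma} \label{lem:safe}
Suppose $\mld(Y,K) \geq V/k$. If $B \subseteq E$ has at most $d$ elements and meets no block, then ${\rm Prob}(X \hbox{ is safe} \mid B \subseteq X) \geq 1/k$.
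\end{lemma}

\begin{proof}
Theorem \ref{thm:alcove} shows that $X$ is safe with probability at least $1/k$. This event depends only on $X \backslash B$, and it is closed under passing to subsets.
Given $|X \cap B| = i$, the set $X \backslash B$ is a uniform $(d-i)$-subset of $E \backslash B$. So the conditional probability is largest for $i = |B|$.
\end{proof}

\begin{lemma}[Blocks] \label{lem:block}
Suppose $K$ consists of blocks and $\mld(Y,K) \geq V/k$. Let $\ell \leq d$ and $(h-\ell)d \leq N/(2k)$.
The loss from adding a block of type $(h,\ell)$ lies between $\frac{1}{2k} \binom{h}{\ell} W(\ell,0)$ and $\binom{h}{\ell} W(\ell,0)$.
\end{lemma}

\begin{proof}
Let $H$ be the support of the block without its least element. The new broken circuits are the $\ell$-subsets $B$ of $H$.
In each alcove we lose the safe sets $X$ with $|X \cap H| \geq \ell$. There are at most $\binom{h}{\ell} D(\ell)$ of these.
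Given $B \subseteq X$, the probability that $X$ meets $H \backslash B$ is at most $(h-\ell)d/N$.
By Lemma \ref{lem:safe}, at least $D(\ell)/(2k)$ safe sets satisfy $X \cap H = B$.
\end{proof}

\begin{lemma}[Ties] \label{lem:tie}
Suppose $K$ consists of blocks and ties. The loss from adding a tie of depth $u$ is exactly $v_u$.
\end{lemma}

\begin{proof}
In the alcove $\sigma$, the cell of such a tie has $d+1+\sigma(u)-u \geq d+1$ elements. At least two of them belong to no other piece.
If a set is dependent by a witness of order $j \geq 2$, then its size is at least $(d+1) + 2(j-1) - (j-1) \geq d+2$.
Hence a new broken circuit of size at most $d$ arises only if $\sigma(u) = u$. It is then a single $d$-set, and it contains no earlier broken circuit, since it avoids the slices of all earlier pieces.
The loss is $A(u,u) = v_u$.
\end{proof}

Blocks and ties use up slices too quickly when $d$ is large. Pencils are more economical, since one pencil can carry many circuits.
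Let $\kappa \leq \ell \leq c$ and $\ell+u \leq d$. An {\em $(\ell,u)$-move} adds a class $T$ of size $\kappa+c-\ell$ to a pencil of depth $u$.
That pencil either exists already, or it is created by the move with $T$ as its only class. The new cell $S \backslash T$ involves $\ell+1$ slices.

\begin{lemma}[Pencils] \label{lem:pencil}
Suppose $K$ consists of blocks and pencils, and $\mld(Y,K) \geq V/k$. The loss of an $(\ell,u)$-move is at least $W(\ell,u)/(2k)$ and less than $2\,W(\ell,u)$.
\end{lemma}

\begin{proof}
Fix an alcove $\sigma$. If $\sigma(u) = d+1$ then nothing changes, and $D(\ell+\sigma(u)) = 0$. Otherwise, let $M$ and $M'$ be the matroids before and after the move.
Let $\Gamma = S \backslash T$, and let $B$ be $\Gamma$ without its least element. Thus $|B| = \ell+\sigma(u)$.
By Lemma \ref{lem:witness}, every dependent set of $M$ is dependent in $M'$, and so is $\Gamma$.
A dependent set without its least element always contains a broken circuit. Hence every $d$-set counted by $\nbc(M')$ is counted by $\nbc(M)$.
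We call the other sets counted by $\nbc(M)$ {\em lost}. It suffices to show that their number lies between $D(|B|)/(2k)$ and $(1+\frac{1}{2k}) D(|B|)$.

We use two facts about a witness of order $j$ with union $F$. There are at most $N^{2j}$ such witnesses, since there are at most $N^2$ cells.
And if the witness certifies a circuit whose broken circuit lies in $X$, then $|F \backslash X| \leq 2j$.

For the upper bound, let $X$ be a lost set that does not contain $B$. It contains the broken circuit of a circuit $\Gamma' \neq \Gamma$ of $M'$, and $\Gamma'$ is independent in $M$.
A witness for $\Gamma'$ must use a new cell. This is $\Gamma$, or it is $S$ if the pencil was just created. The witness cannot consist of $\Gamma$ alone, as this would force $\Gamma \subseteq \Gamma'$.
We have $|S \backslash \Gamma| \geq \kappa$, and each further pencil contributes its $\kappa$ private slices.
Therefore $|F| \geq |B| + \kappa j/2$. There are at most $N^{2j}$ ways to delete $2j$ elements from $F$. By (\ref{eq:error}), the number of such sets $X$ is at most
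\begin{equation} \label{eq:few}
\sum_{j \geq 1} N^{4j} \rho^{\,(\kappa/2-2)j}\, D(|B|) \,\,\leq\,\, \frac{D(|B|)}{2k}.
\end{equation}
Adding the $D(|B|)$ sets that contain $B$ gives the upper bound.

For the lower bound we may assume $|B| \leq d$. By Lemma \ref{lem:safe}, at least $D(|B|)/k$ safe sets $X$ contain $B$.
Each of them is lost, unless it contains a broken circuit of $M$ that is certified by a witness.
The union $F$ of that witness satisfies $|F \backslash \Gamma| \geq \kappa j$. Indeed, a cell of another pencil contains the private slices of that pencil,
and an old cell of the current pencil contains $T$. So $X$ contains $B$ and all but $2j$ elements of $F \backslash \Gamma$.
The number of these exceptions is again bounded by (\ref{eq:few}).
\end{proof}

\section{Reaching Every Value}
\label{sec5}

Lowering $n$ by one changes the degree from $V$ to $Vn/N = V - W(1,0)$. We now fill the gap between these two numbers.
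All constants in $O(\cdot)$ are absolute.

\begin{proposition} \label{prop:top}
Let $0 \leq n_1 \leq \cdots \leq n_k = n$ with $d \geq 1$ and $N \geq \max(N_0,k^{1000})$.
Every integer $\mu$ with $Vn/N < \mu \leq V$ is the ML degree of a positive integer scaling.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:positive}, it suffices to find a flag whose {\em excess} $\delta = \mld(Y,K) - \mu$ is zero.
We start with no pieces, so that $0 \leq \delta < W(1,0)$. To {\em exhaust} a kind of move means to repeat it until the next repetition would make $\delta$ negative.
Afterwards, $\delta$ is smaller than the loss of the rejected move. Throughout, we have $\mld(Y,K) \geq \mu > V/k$, so the lemmas in Section \ref{sec4} apply.
We must show that $\delta$ reaches zero before we run out of slices. Recall that $n \geq N/k$ slices are available.

\smallskip

{\em Case 1: $d < \kappa^{18}$.} Here $d \leq N^{0.02}$. We treat $\ell = 2,\ldots,d$ in turn, each time starting from
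$\delta < W(\ell-1,0) \leq N\, W(\ell,0)$. Let $h$ be minimal with $\binom{h}{\ell} \geq \sqrt{N}$.
Then $\binom{h}{\ell} < (\ell+1)\sqrt{N}$. Also, $\binom{h-\ell+1}{2} \leq \binom{h-1}{\ell} < \sqrt{N}$ implies $h-\ell \leq 2N^{1/4}$.
So the hypothesis of Lemma \ref{lem:block} holds. We exhaust the blocks of type $(h,\ell)$. This takes at most $2k\sqrt{N}$ moves.
We then exhaust the blocks of type $(\ell,\ell)$. This takes at most $2k(\ell+1)\sqrt{N}$ moves, and it leaves $\delta < W(\ell,0)$.

At the end we have $\delta < W(d,0) = v_0$. For $u = 1,\ldots,d-1$ we now exhaust the ties of depth $u$.
By Lemma \ref{lem:tie}, this takes fewer than $v_{u-1}/v_u \leq d$ moves, and it leaves $\delta < v_u$.
Since $v_{d-1} = 1$, we arrive at $\delta = 0$. We made $O(kd^2\sqrt{N})$ moves, each using $O(N^{1/4})$ slices.
The total is less than $N^{0.8} < N/k$.

\smallskip

{\em Case 2: $d \geq \kappa^{18}$.} For $\ell = 2,\ldots,c$ we exhaust the blocks of type $(\ell,\ell)$.
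By Lemmas \ref{lem:W} and \ref{lem:block}, each $\ell$ takes at most $2kN/(d-c)$ moves.
This uses $O(kNc^2/d) = O(N/\kappa)$ slices, and it leaves $\delta < W(c,0)$.

Next we set aside the core. Put $b = \kappa^2$ and $\lambda = \kappa^3$. We run through the depths $u = b,2b,3b,\ldots$.
For each depth we run through $\ell = c-\lambda+1,\ldots,c$, and we exhaust the $(\ell,u)$-moves.
A move uses the latest pencil if that pencil has depth $u$ and has room for the new class. Otherwise it creates a new pencil.
We stop after treating the first pair with $\ell+u=d$. Such a pair is reached because $b \leq \lambda$.

We claim that $\delta < 2W(\ell-1,u)$ holds before the pair $(\ell,u)$ is treated.
By Lemma \ref{lem:pencil}, we have $\delta < 2W(\ell,u)$ afterwards. So the claim needs checking only when the depth increases from $u-b$ to $u$.
At that moment $c+u-b < d$, and Lemma \ref{lem:W} gives
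\[ W(c,u-b) \,\leq\, \rho^{\lambda-b}\, W(c-\lambda+b,u-b) \,\leq\, \rho^{\lambda-b} d^{\,b}\, W(c-\lambda,u) \,\leq\, W(c-\lambda,u). \]
The last step uses $\rho^{\lambda-b} \leq \exp(-\frac{b}{2} \log^2 \! N)$. This proves the claim.

The final pair satisfies $d-u = \ell \leq c \leq d/k \leq n_{k-1}$. Hence $W(\ell,u) = v_u = 1$.
By Lemma \ref{lem:pencil}, each move for that pair has loss exactly $1$. We thus arrive at $\delta = 0$.

It remains to count slices. By the claim and Lemmas \ref{lem:W} and \ref{lem:pencil}, the pair $(\ell,u)$ takes at most $4kN/(m+1)$ moves, where $m = d-\ell-u$.
Each value of $m$ occurs for at most $\lambda/b = \kappa$ pairs. So there are $O(\kappa k N \log N) = O(\kappa^2 N)$ moves in total.
A class has fewer than $\kappa+\lambda$ elements. Hence every pencil, except for the last one of each depth, receives at least $\kappa^5/3$ classes.
The number of pencils is therefore at most $d/b + O(N/\kappa^3) = O(N/\kappa^2)$. Together with the core they occupy $O(N/\kappa)$ slices.
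By (\ref{eq:param}), the total number of slices used in Case 2 is $O(N/(k\log^2\! N))$, which is less than $N/k$.
In both cases, the bounds also leave room for the rejected moves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $R = \max(N_0,k^{1000})$. We show that every format with an entry of size at least $R^3$ is complete.
This suffices, since $R^3 \leq k^C$ for all $k \geq 2$ if $C$ is large. We use Corollary \ref{cor:monotone} throughout.
Let $V(Y,p) = \deg Y \cdot \binom{p+d}{d}$ denote the degree of $Y \times \PP^p$.

We first claim that $Y \times \PP^{R^3}$ is complete whenever $Y$ has at most $k-1$ factors, each of dimension at most $R$.
The proof is by induction on $d$, starting with Example \ref{ex:line}. Let $d \geq 2$.
Proposition \ref{prop:top}, applied to $Y \times \PP^p$ for $R < p \leq R^3$, yields all ML degrees above $V(Y,R)$.
Let $Y'$ be obtained from $Y$ by lowering the dimension of one factor by one. Then
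\[ V(Y,R) \,\,\leq\,\, kR \cdot V(Y',R) \,\,\leq\,\, \frac{R^3+1}{R+1}\, V(Y',R) \,\,\leq\,\, V(Y',R^3). \]
Hence the remaining values are supplied by $Y' \times \PP^{R^3}$, and the claim follows.

Now consider any format whose largest entry $n_k$ is at least $R^3$. Repeatedly lower a largest entry by one, until all entries are at most $R$.
Proposition \ref{prop:top} applies at each step. We thus obtain all ML degrees above $V(Y,R)$, where the factors of $Y$ now have
dimensions $\min(n_i,R)$ for $i<k$. The values up to $V(Y,R)$ are attained on $Y \times \PP^{R^3}$, whose format is coordinatewise at most the given one.
\end{proof}

We made no attempt to optimize the exponents. Our construction places all relations among the slices in one direction,
and this is why one factor must be large. It remains open whether every format is complete.
The binary models $(\PP^1)^k$, where $V = k!$ and each direction has only two slices, are a natural next case.

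\end{document}
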